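\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}

\title[The content of the Magnus determinant]
{The content of the Magnus determinant and free abelian quotients of
homology cobordism groups of homology cylinders}
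\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sakasai proved that the homology cobordism group of homology cylinders over
a connected sum of at least two copies of $S^1\times S^{k-1}$ maps onto a
free abelian group of infinite rank, provided that $k\ge 3$. His invariant
vanishes for surfaces. For surfaces of positive genus with connected
boundary, Massuyeau and Sakasai later showed that the abelianization has
positive rank. We prove that a free abelian quotient of infinite rank exists
for every compact oriented surface of positive genus, closed or not, and also
for $Y\#(S^1\times S^{k-1})$ whenever $k\ge 3$ and $b_1(Y)>0$. The main tool
is the {\it content}, in the sense of Gauss, of the determinant of the Magnus
representation over a nilpotent group of class two. We determine its image
for surfaces, and we apply it to the automorphisms of the acyclic closure of
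a free group which fix the boundary word.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sigma_{g,n}$ denote the compact connected oriented surface of genus $g$
with $n$ boundary circles. Homology cylinders over a surface first appeared
in the work of Goussarov \cite{gou} and Habiro \cite{habiro} on finite type
invariants. Garoufalidis and Levine \cite{gl,levine} observed that their
homology cobordism classes form a group $\HH_{g,n}$, which enlarges the
mapping class group. The same construction gives a group $\HH(X)$ for any
compact connected oriented manifold $X$.

The abelianization of $\HH_{g,n}$ is much larger than that of the mapping
class group. Cha, Friedl and Kim \cite{cfk} found a direct summand
$(\Z/2\Z)^\infty$ in it for $g\ge1$, and they showed that its rank is
infinite when $n\ge 2$. For $n\le 1$ their invariant takes values in a
$2$-torsion group. Sakasai \cite{sakasai11} then examined the determinant of
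the Magnus representation. His main theorem gives an epimorphism
$\HH(\#_n(S^1\times S^{k-1}))\to\Z^\infty$ for $k\ge3$ and $n\ge2$, but he
also proved that the corresponding homomorphism on $\HH_{g,1}$ is trivial.
Later, Massuyeau and Sakasai \cite{ms} obtained $H_1(\HH_{g,1};\Q)\ne0$ for
$g\ge1$ by Lie-algebraic methods. To our knowledge, it has not been decided
for any $g\ge1$ whether the abelianization of $\HH_{g,1}$ or of $\HH_{g,0}$
has infinite rank.

The purpose of this paper is to prove that it always does. The main theorem
(Theorem \ref{thm:main}) gives an epimorphism
$\HH(Y\#(S^1\times S^{k-1}))\to\Z^\infty$ for every surface $Y$ when $k=2$,
and for every $k$-manifold $Y$ with $b_1(Y)>0$ when $k\ge3$. It contains the
quotients found by Sakasai and removes his restriction on the dimension.

The earlier torsion and determinant invariants lose their free part for the
same reason. They count irreducible factors of Laurent polynomials on
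$H=H_1(\Sigma_{g,1})$, and an invariant of infinite order has to distinguish
a polynomial $f$ from its conjugate $\overline f$. A mapping class acting on
$H$ by $-1$ interchanges the two. However, such a mapping class acts
trivially on the center $\langle t\rangle$ of the Heisenberg group, which is
also a quotient of the fundamental group. We therefore take the Magnus
representation over the Heisenberg group and keep only the factors of its
determinant which are polynomials in $t$. This gives a homomorphism
\[d:\HH_{g,1}\longrightarrow \Q(t)^\times/\{\pm t^j\}.\]
By surgery along knots in $\Sigma_{g,1}\times[0,1]$, we show that its image
consists exactly of the fractions $q(t)/q(t^{-1})$ with $q\in\Z[t^{\pm1}]$
and $q(1)=\pm1$, and that each term of the Johnson filtration has the same
image (Theorem \ref{thm:image}). A version with several central variables
covers closed surfaces of genus at least two. The closed torus is treated
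separately by signatures. At the end we give applications to the higher
homology of $\HH_{g,1}$ (Theorem \ref{thm:stable}) and to the acyclic closure
of a free group (Theorem \ref{thm:acy}).

Several of our ingredients are due to others. The Magnus representation and
the torsion of homology cylinders over nilpotent quotients were introduced by
Sakasai \cite{sakasai08}, who studied degrees of their Dieudonn\'e
determinants. Other non-commutative torsions appear in Kitayama
\cite{kitayama} and Nozaki-Sato-Suzuki \cite{nss}, and Heisenberg
coefficients are used for mapping class groups by Blanchet-Palmer-Shaukat
\cite{bps}. Counting orbits of irreducible factors is the idea of
Cha-Friedl-Kim. The new points here are the use of central factors and the
realization of asymmetric ones.

Manifolds are smooth, and homology has integer coefficients unless others are
shown. We write $\Z^\infty$ for the free abelian group of countably infinite
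rank. The lower central series of a group $G$ is
$G=\Gamma^1G\supset\Gamma^2G\supset\cdots$, and $[x,y]=xyx^{-1}y^{-1}$.

\section{Homology cylinders and their homology cobordisms}\label{sec:HC}

Let $X$ be a compact connected oriented $k$-manifold and put $\pi=\pi_1(X)$.
We follow \cite{gl,cfk,sakasai11}.

\begin{definition}
A {\it homology cylinder} $M=(M,i_+,i_-)$ over $X$ is a compact oriented
$(k+1)$-manifold with embeddings $i_\pm:X\to\partial M$ which agree on
$\partial X$, identify $\partial M$ with $X\cup_{\partial X}(-X)$, and induce
isomorphisms $H_*(X)\to H_*(M)$. We put $X_\pm=i_\pm(X)$. Two homology
cylinders $M$ and $M'$ are {\it homology cobordant} if the closed manifold
$M\cup(-M')$, glued by means of the markings, bounds a compact oriented
manifold $W$ with $H_*(W,M)=H_*(W,M')=0$.
\end{definition}

By Poincar\'e-Lefschetz duality, the condition $H_*(M,X_-)=0$ already implies
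$H_*(M,X_+)=0$. The product $M_1\cdot M_2$ is formed by gluing
$X_-\subset M_1$ to $X_+\subset M_2$. It makes the set $\HH(X)$ of homology
cobordism classes a group, and we put $\HH_{g,n}=\HH(\Sigma_{g,n})$. An
orientation-preserving diffeomorphism $\psi$ of $X$ which is the identity
near $\partial X$ gives the {\it mapping cylinder}
$(X\times[0,1],\mathrm{id}\times1,\psi\times0)$. Here and below the vertical
boundary $\partial X\times[0,1]$ is tacitly collapsed.

We put $\sigma(M)=i_+^{-1}\circ i_-\in\Aut(H_1(X))$. If $X$ is a surface,
$\sigma(M)$ preserves the intersection pairing. Stallings' theorem \cite{st}
says that a homology equivalence of connected complexes induces isomorphisms
on all the quotients $\pi_1/\Gamma^m\pi_1$. Thus $i_+^{-1}\circ i_-$ is also
an automorphism of $\pi/\Gamma^m\pi$. We take the base point on $\partial X$
if possible; for closed $X$ the automorphism is defined up to inner ones. The
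classes acting trivially on $\pi/\Gamma^m\pi$ form a subgroup $\HH(X)[m]$,
and these subgroups, for $m\ge2$, constitute the {\it Johnson filtration}.

\begin{lemma}\label{lem:cap}
The homomorphism $\HH_{g,n}\to\HH_{g,0}$ given by gluing $D^2\times[0,1]$
along each boundary circle is surjective.
\end{lemma}
\begin{proof}
Given $M$ over $\Sigma_{g,0}$, join the two copies of each of the $n$ capping
disks by disjoint tubes $D^2\times[0,1]$ in $M$, and remove the tubes. By the
Mayer-Vietoris sequence this does not change the homology relative to the
bottom surface. The result is a preimage of $M$.
\end{proof}

\section{Contents in nilpotent group rings}\label{sec:content}

In this section, $N$ is a group with a central subgroup $Z$ such that $Z$ and
$N/Z$ are finitely generated free abelian groups. The ring $\Z[N]$ is left
and right Noetherian because $N$ is polycyclic. It has the augmentation
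$\eps:\Z[N]\to\Z$ and the involution $x\mapsto\overline x$ which inverts the
group elements. All modules are left modules, and matrices act on row
vectors.

The central subring $\Z[Z]$ is a unique factorization domain with unit group
$\pm Z$. By a {\it prime} we mean an irreducible element of $\Z[Z]$, usually
taken up to units. Let $\D$ be the multiplicative group of the fraction field
of $\Z[Z]$ modulo $\pm Z$. It is the free abelian group on the primes.

\begin{definition}
Choose a representative $\widetilde h\in N$ of each $h\in N/Z$, and write a
non-zero $x\in\Z[N]$ as $\sum_h x_h\widetilde h$ with $x_h\in\Z[Z]$. The
{\it content} $c(x)\in\D$ is the greatest common divisor of the $x_h$. It
does not depend on the representatives.
\end{definition}

Let $f$ be a prime or $0$. Fix a translation-invariant total order on $N/Z$.
Since $\Z[Z]/(f)$ is a domain, comparison of leading terms shows that
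$\Z[N]/(f)$ is a domain. Being Noetherian, it is an Ore domain. For $f=0$ we
obtain the skew field of fractions $\K$ of $\Z[N]$. For primes $f$ we obtain
Gauss' lemma $c(xy)=c(x)c(y)$. Hence $c$ extends to a homomorphism
\[c:\K^\times\longrightarrow\D,\qquad c(xy^{-1})=c(x)c(y)^{-1}.\]
As $\D$ is abelian, $c(\det A)$ is defined for the Dieudonn\'e determinant
$\det A\in\K^\times/[\K^\times,\K^\times]$ of any $A\in\mathrm{GL}(n,\K)$. We
have $c(\det\overline A{}^T)=\overline{c(\det A)}$, as one checks on
elementary and diagonal matrices.

Let $v_f$ denote the exponent of a prime $f$ in an element of $\D$, and put
$v_f(x)=v_f(c(x))$ and $v_f(0)=\infty$. Taking common denominators, we get
$v_f(x+y)\ge\min\{v_f(x),v_f(y)\}$. Therefore
\[\OO_f=\{x\in\K\mid v_f(x)\ge0\}\]
is a ring containing $\Z[N]$. Each of its non-zero elements is a unit times a
power of the central element $f$. So $\OO_f$ is a local principal ideal
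domain with $\K=\OO_f[f^{-1}]$. Any matrix over $\OO_f$ can be diagonalized
by row and column operations, with an entry of least $v_f$ as the pivot.

A {\it lattice} in a finite-dimensional $\K$-vector space is a finitely
generated $\OO_f$-submodule which spans it. For two lattices, put
\[[L:L']=\len(L/L'')-\len(L'/L''),\]
where $L''$ is any lattice contained in both. Then
$[L_1:L_3]=[L_1:L_2]+[L_2:L_3]$, and diagonalization gives
\begin{equation}\label{eq:det}
[\OO_f^n:\OO_f^nA]=v_f(\det A)\qquad(A\in\mathrm{GL}(n,\K)).
\end{equation}
Let $P\subset Q$ be finitely generated $\OO_f$-modules with $Q/P$ of finite
length, and let $L_P$, $L_Q$ be their images in $\K\otimes Q$. The snake
lemma applied to the torsion submodules gives
\begin{equation}\label{eq:index}
[L_Q:L_P]=\len(Q/P)+\len(\tors P)-\len(\tors Q).
\end{equation}

The assertions about $\K$ in the next two lemmas are well known; see
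Cochran-Orr-Teichner \cite[Proposition 2.10]{cot}. The filtration argument
goes back to Strebel \cite{strebel}.

\begin{lemma}\label{lem:invertible}
Let $A$ be a square matrix over $\Z[N]$ with $\eps(A)$ invertible over $\Z$.
Then $A$ is invertible over $\K$, and also over $\OO_f$ for every prime $f$
with $\eps(f)\ne\pm1$.
\end{lemma}
\begin{proof}
Let $f$ be such a prime or $0$, and take a prime number $p$ dividing
$\eps(f)$. Put $R=\Z[Z]/(f)$ and $\Lambda=\Z[N]/(f)$, and let $\mathfrak m$
be the kernel of the augmentation $R\to\mathbb F_p$. Since $\Lambda$ is free
over the Noetherian domain $R$, Krull's intersection theorem gives
$\bigcap_j\mathfrak m^j\Lambda=0$. Each quotient
\[\mathfrak m^j\Lambda/\mathfrak m^{j+1}\Lambda\cong
(\mathfrak m^j/\mathfrak m^{j+1})\otimes_{\mathbb F_p}\mathbb F_p[N/Z]\]
is free over the commutative domain $\mathbb F_p[N/Z]$. Over this domain the
determinant of $A$ has augmentation $\pm1$, so it is not zero. Thus $A$ acts
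injectively on vectors with entries in each of these quotients, and hence on
vectors with entries in $\Lambda$. Clearing denominators, we see that $A$ is
invertible over the skew field of fractions of $\Lambda$. For $f=0$ this is
the first claim. For $f\ne0$, that skew field embeds in $\OO_f/f\OO_f$
because $\Lambda$ does. The second claim follows since $\OO_f$ is local.
\end{proof}

Let $(W,W')$ be a finite CW pair with $W$ connected. A homomorphism
$\pi_1(W)\to N$ determines an $N$-covering $(\widetilde W,\widetilde W')$.
For a ring $R$ containing $\Z[N]$, we denote by $H_*(W,W';R)$ the homology of
$R\otimes_{\Z[N]}C_*(\widetilde W,\widetilde W')$. Subspaces of $W$ always
carry the restricted covering. Since $\K=\OO_f[f^{-1}]$, we have
$H_*(W,W';\K)=\K\otimes H_*(W,W';\OO_f)$.

\begin{lemma}\label{lem:acyclic}
If $H_*(W,W')=0$, then $H_*(W,W';\K)=0$, and $H_*(W,W';\OO_f)=0$ for all but
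finitely many primes $f$.
\end{lemma}
\begin{proof}
Lift a chain contraction of $C_*(W,W')$ to a $\Z[N]$-linear map $s$ on
$C_*(\widetilde W,\widetilde W')$. The null-homotopic chain map
$\partial s+s\partial$ augments to the identity, so it is invertible over
$\K$. The finitely many entries of its inverse lie in $\OO_f$ for almost all
$f$.
\end{proof}

\section{The content of the Magnus determinant}\label{sec:magnus}

We use an epimorphism $\phi:\pi\to N$ of one of the following three types.
For a surface of genus $g$ with at most one boundary circle, let
$a_1,b_1,\ldots,a_g,b_g$ be standard generators of $\pi$, and put
$\zeta=\prod_i[a_i,b_i]$ and $H=H_1(X)$.
\begin{itemize}
\item[(A)] $X$ is arbitrary, and $N=Z=H_1(X)/\text{torsion}$.
\item[(B)] $X=\Sigma_{g,1}$ with $g\ge1$, and $N$ is the quotient of
$\pi/\Gamma^3\pi$ by the kernel of the intersection pairing
$\Gamma^2\pi/\Gamma^3\pi\cong\wedge^2H\to\Z$. This is the Heisenberg group,
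and $Z\cong\Z$ is its center.
\item[(C)] $X=\Sigma_{g,0}$ with $g\ge2$, $N=\pi/\Gamma^3\pi$, and
$Z=\Gamma^2\pi/\Gamma^3\pi\cong\wedge^2H/\langle\sum_i a_i\wedge b_i\rangle$.
\end{itemize}
In types (B) and (C) we have $N/Z=H$, and the element $t=\phi([a_1,b_1])$
belongs to a basis of $Z$.

By Stallings' theorem, $\phi$ extends uniquely along any homology equivalence
from $X$. In particular, a homology cylinder $M$ has a unique
$\phi_M:\pi_1(M)\to N$ with $\phi_M\circ i_+=\phi$. Moreover
$\phi_M\circ i_-=\alpha_M\circ\phi$ for an automorphism $\alpha_M$ of $N$
preserving $Z$. In type (B) this holds because $\sigma(M)$ is symplectic. The
restriction of $\alpha_M$ to $Z$ is induced by $\sigma(M)$, so it does not
depend on a path between base points. {\it In type $\mathrm{(B)}$ it is the
identity.} We write $x\mapsto{}^{\sigma(M)}x$ for the resulting action on
$\D$.

By Lemma \ref{lem:acyclic}, the image $L_f^\pm$ of $H_1(X_\pm;\OO_f)$ in
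$H_1(M;\K)$ is a lattice. For almost all $f$, both lattices equal the image
of $H_1(M;\OO_f)$.

\begin{definition}
For a homology cylinder $M$ over $X$, we put
\[d(M)=\prod_f f^{[L_f^+:L_f^-]}\in\D.\]
\end{definition}

\begin{theorem}\label{thm:properties}
$(1)$ The element $d(M)$ depends only on the homology cobordism class of $M$,
and it is trivial for mapping cylinders.

\noindent
$(2)$ We have $d(M_1\cdot M_2)=d(M_1)\cdot{}^{\sigma(M_1)}d(M_2)$.
\end{theorem}
\begin{proof}
$(1)$ Let $W$ be a homology cobordism between $M$ and $M'$. The extension of
$\phi$ to $\pi_1(W)$ restricts to $\phi_M$ and $\phi_{M'}$ by uniqueness.
Lemma \ref{lem:acyclic} gives $H_1(M;\K)\cong H_1(W;\K)\cong H_1(M';\K)$. The
lattices correspond because $M$ and $M'$ share the subspaces $X_\pm$ of $W$.
For a mapping cylinder, both lattices are the image of $H_1(M;\OO_f)$.

$(2)$ Put $M=M_1\cdot M_2$, and let $L_f^0\subset H_1(M;\K)$ be the lattice
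given by the middle copy of $X$. Then
$[L_f^+:L_f^-]=[L_f^+:L_f^0]+[L_f^0:L_f^-]$. Both inclusions $M_j\subset M$
induce isomorphisms over $\K$, so the two summands can be computed in $M_1$
and $M_2$. The first is $v_f(d(M_1))$. On $M_2$ the coefficient system is
$\alpha\circ\phi_{M_2}$ with $\alpha=\alpha_{M_1}$. The automorphism of $\K$
induced by $\alpha$ carries $\OO_{\alpha^{-1}(f)}$ onto $\OO_f$. Hence the
second summand is
$v_{\alpha^{-1}(f)}(d(M_2))=v_f({}^{\sigma(M_1)}d(M_2))$.
\end{proof}

Following Cha-Friedl-Kim \cite{cfk}, we pass to the coinvariant quotient
$\widetilde\D$ of $\D$ under the action of $\HH(X)$. It is the free abelian
group on the orbits of primes, and $d$ induces a {\it homomorphism}
\[\widetilde d:\HH(X)\longrightarrow\widetilde\D.\]
Its image is a countable free abelian group. In type (B) we have
$\widetilde\D=\D=\Q(t)^\times/\{\pm t^j\}$ and $\widetilde d=d$.

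In the rest of this section, $X=\Sigma$ is a surface and $\phi$ is of type
(B) or (C). A homology cylinder $M$ is obtained from a collar of $\Sigma_-$
by attaching equally many $1$-handles and $2$-handles. Let $A$ be the matrix
of the boundary map from the $2$-handles to the $1$-handles over $\Z[N]$.
Since $\eps(A)$ is invertible, Lemma \ref{lem:invertible} allows us to put
$\Delta(M)=c(\det A)$. By \eqref{eq:det},
\begin{equation}\label{eq:Delta}
v_f(\Delta(M))=\len H_1(M,\Sigma_-;\OO_f).
\end{equation}

\begin{proposition}\label{prop:duality}
The element $\Delta(M)$ is represented by an element of $\Z[Z]$ with
augmentation $\pm1$, and $d(M)=\Delta(M)\big/\,\overline{\Delta(M)}$.
\end{proposition}
\begin{proof}
The exponents \eqref{eq:Delta} are non-negative, and by Lemma
\ref{lem:invertible} they vanish unless $\eps(f)=\pm1$. This proves the first
claim. The dual handle decomposition has the boundary matrix
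$\pm\overline A{}^T$ (see Milnor \cite{mi}). Therefore
$H_2(M,\Sigma_\pm;\OO_f)=0$, and $H_1(M,\Sigma_+;\OO_f)$ has length
$v_f(\overline{\Delta(M)})$.

If $x\in N-Z$, then $1-x$ has content $1$ and is a unit of $\OO_f$. It
follows that $H_0(\Sigma_\pm;\OO_f)=0$, and we have exact sequences
\[0\to H_1(\Sigma_\pm;\OO_f)\to H_1(M;\OO_f)\to
H_1(M,\Sigma_\pm;\OO_f)\to0.\]
The modules on the left are torsion-free. In type (B), this is because
$\Sigma$ retracts to a graph. In type (C), use the cell structure with a
single $2$-cell attached along $\zeta$. One coordinate of its boundary is the
image of the Fox derivative $\partial\zeta/\partial a_1=1-a_1b_1a_1^{-1}$,
which is a unit. So $C_1/\partial C_2$ is free, and it contains $H_1$. Now
apply \eqref{eq:index} to both sequences and subtract. We get
$[L_f^+:L_f^-]=v_f(\Delta(M))-v_f(\overline{\Delta(M)})$.
\end{proof}

For type (B), let $*\in\partial\Sigma$ be the base point and let
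$\gamma_1,\ldots,\gamma_{2g}$ be a basis of $\pi$. By Lemma
\ref{lem:acyclic}, the lifts $e_j^\pm$ of the loops $i_\pm(\gamma_j)$ form
two bases of $H_1(M,*;\K)$. Define $r(M)=(r_{jl})\in\mathrm{GL}(2g,\K)$ by
$e_j^-=\sum_l r_{jl}e_l^+$. This is the {\it Magnus matrix} of
\cite{sakasai08,sakasai11}, formed over our group $N$ and written for left
modules.

\begin{proposition}\label{prop:magnus}
In type $\mathrm{(B)}$, we have $d(M)=c(\det r(M))$.
\end{proposition}
\begin{proof}
In the exact sequences
\[0\to H_1(\Sigma_\pm,*;\OO_f)\to H_1(M,*;\OO_f)\to
H_1(M,\Sigma_\pm;\OO_f)\to0,\]
the left terms are free on the $e_j^\pm$. By \eqref{eq:index}, the index of
the two lattices they span is $v_f(\Delta(M))-v_f(\overline{\Delta(M)})$. By
\eqref{eq:det}, it is also $v_f(\det r(M))$.
\end{proof}

\section{Abelian quotients}\label{sec:abelian}

We first collect the known results with which our theorem should be compared.

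\begin{theorem}[Cha-Friedl-Kim {\cite[Theorems 1.2, 1.3]{cfk}}]
\label{thm:cfk}
If $b_1(\Sigma_{g,n})>0$, there is a split epimorphism
$\HH_{g,n}\to(\Z/2\Z)^\infty$. If $n\ge2$, there is an epimorphism
$\HH_{g,n}\to\Z^\infty$.
\end{theorem}

Further abelian quotients of positive rank have been obtained as follows.
\begin{itemize}
\item Some {\it subgroups} of $\HH_{g,1}$ have abelianizations of infinite
rank. See Morita \cite{morita} for $\HH_{g,1}[2]$, and Song \cite{song} for
the intersection of the Johnson filtration.
\item For $k\ge3$ and $n\ge2$, Sakasai \cite[Theorem 6.1]{sakasai11}
constructed an epimorphism $\HH(X)\to\Z^\infty$, where $X$ is
$\#_n(S^1\times S^{k-1})$ or the complement of an open ball in it.
\item Massuyeau and Sakasai \cite[Section 8]{ms} constructed non-trivial
homomorphisms $\HH_{g,1}\to\Q$. They are finite type invariants, of degrees
$6$ and $10$ for $g=1$ and of degree $12$ for $g\ge2$. The last one relies on
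a computer calculation by Morita-Sakasai-Suzuki \cite{mss}. Each of them is
determined by the action on a nilpotent quotient of $\pi$.
\end{itemize}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $Y$ be a compact connected oriented manifold of dimension $k\ge2$,
possibly with boundary. If $k\ge3$, assume that $b_1(Y)>0$. Then there is an
epimorphism
\[\HH(Y\#(S^1\times S^{k-1}))\longrightarrow\Z^\infty\]
which is trivial on mapping cylinders. In particular, $\HH_{g,n}$ maps onto
$\Z^\infty$ for all $g\ge1$ and $n\ge0$.
\end{theorem}

\begin{corollary}
If $b_1(\Sigma_{g,n})>0$, then $H_1(\HH_{g,n})$ has a direct summand
isomorphic to $\Z^\infty\oplus(\Z/2\Z)^\infty$.
\end{corollary}
\begin{proof}
Write $H_1(\HH_{g,n})=(\Z/2\Z)^\infty\oplus B$ by Theorem \ref{thm:cfk}. An
epimorphism onto $\Z^\infty$ exists by Theorem \ref{thm:main} if $g\ge1$, and
by Theorem \ref{thm:cfk} if $g=0$. It kills the first summand, and its
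restriction to $B$ splits.
\end{proof}

For types (B) and (C) we prove a more precise statement.

\begin{theorem}\label{thm:image}
$(1)$ For every $g\ge1$, the image of the homomorphism
$d:\HH_{g,1}\to\Q(t)^\times/\{\pm t^j\}$ is
\[\mathcal Q=\left\{\frac{q(t)}{q(t^{-1})}\ \Big|\ q\in\Z[t^{\pm1}],\
q(1)=\pm1\right\}\cong\Z^\infty.\]

\noindent
$(2)$ For every $g\ge2$, the image of the homomorphism
$\widetilde d:\HH_{g,0}\to\widetilde\D$ of type $\mathrm{(C)}$ is isomorphic
to $\Z^\infty$.

\noindent
$(3)$ In both cases, every term of the Johnson filtration has the same image
as the whole group.
\end{theorem}

By (3), no non-zero homomorphism $\HH_{g,1}\to\Q$ factoring through $d$ is
determined by the action on a single nilpotent quotient. Our homomorphisms
are therefore independent of those of \cite{ms}.

Theorem \ref{thm:image} is proved in Section \ref{sec:surgery}. Sections
\ref{sec:torus} and \ref{sec:higher} supply the remaining cases of Theorem
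\ref{thm:main}.

\section{Surgery along knots in a thickened surface}\label{sec:surgery}

We use linking numbers in a thickened surface, as in Cimasoni-Turaev
\cite{ct}. Let $F$ be an oriented surface, not necessarily compact, and let
$J$, $J'$ be disjoint oriented knots in the interior of $F\times[0,1]$. The
group $H_1(F\times[0,1]-J',F\times0)$ is infinite cyclic and is generated by
the meridian of $J'$. Let $\lk(J,J')\in\Z$ be the class of $J$ in it. Pushing
$J$ down to $F\times0$, we see that $\lk(J,J')$ is the signed number of
crossings at which $J$ passes over $J'$. Hence
\begin{equation}\label{eq:lk}
\lk(J,J')-\lk(J',J)=J\cdot J',
\end{equation}
where the right side is the intersection number of the projections to $F$.

Let $\Sigma$ be a surface with $\phi:\pi\to N$ of type (A), (B) or (C), and
let $\widetilde\Sigma$ be the associated covering, which is connected. On
$H_1(\widetilde\Sigma)$ we have the classical equivariant intersection
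pairing (see Papakyriakopoulos \cite{papa})
\[\langle\kappa,\kappa'\rangle=\sum_{x\in N}(\kappa\cdot x\kappa')\,x
\in\Z[N].\]
For $y,y'\in\Z[N]$ it satisfies
\[\langle y\kappa,y'\kappa'\rangle=y\langle\kappa,\kappa'\rangle
\overline{y'},\qquad
\langle\kappa',\kappa\rangle=-\overline{\langle\kappa,\kappa'\rangle}.\]

Let $K\subset\Sigma\times[0,1]$ be a framed oriented knot representing an
element of $\Ker\phi$. Fix a lift $\widetilde K$, and let $\widetilde K'$ be
its parallel given by the framing. We define
\[\ell(K)=\sum_{x\in N}\lk(\widetilde K',x\widetilde K)\,x\in\Z[N].\]
Let $M_K$ be the result of surgery along $K$, with the markings of the
trivial cylinder.

\begin{lemma}\label{lem:surgery}
Suppose that $\eps(\ell(K))=\pm1$. Then $M_K$ is a homology cylinder. If $K$
represents an element of $\Gamma^m\pi$, then $M_K\in\HH(\Sigma)[m]$. In types
$\mathrm{(B)}$ and $\mathrm{(C)}$, we have $\Delta(M_K)=c(\ell(K))$.
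\end{lemma}
\begin{proof}
Let $E$ be the exterior of $K$. The homomorphism $\pi_1(E)\to\pi\to N$ kills
the parallel of $K$, so it extends over $M_K$. By the exact sequence of a
triple and excision,
\[H_1(E,\Sigma_-;\Z[N])\cong H_2(\Sigma\times[0,1],E;\Z[N])\]
is free on the meridian of $\widetilde K$. The class of $\widetilde K'$ is
$\ell(K)$ times this generator. Since $M_K$ is obtained from $E$ by attaching
a $2$-cell along the parallel and then a $3$-cell,
\[H_1(M_K,\Sigma_-;\Z[N])\cong\Z[N]/\Z[N]\ell(K).\]
The relative $H_0$ vanishes, so this formula is compatible with change of
coefficients. Thus $H_1(M_K,\Sigma_-)=\Z/\eps(\ell(K))=0$. The manifold $M_K$
is built on $\Sigma_-$ from $1$-handles and $2$-handles, whose numbers agree
because $\chi(M_K)=\chi(\Sigma)$. Hence $H_*(M_K,\Sigma_-)=0$, and $M_K$ is a
homology cylinder. The coefficient system above is $\phi_{M_K}$ by
uniqueness. The formula for $\Delta(M_K)$ now follows from \eqref{eq:Delta}.

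If $K$ represents an element of $\Gamma^m\pi$, then
$\pi_1(E)\to\pi/\Gamma^m\pi$ also extends over $M_K$. Its compositions with
$i_+$ and $i_-$ are both the natural projection. Hence $i_+^{-1}\circ i_-$ is
the identity of $\pi/\Gamma^m\pi$.
\end{proof}

The next lemma adapts the clasping construction used by Levine \cite{le65} to
realize Alexander polynomials of knots. In contrast with that case, $\ell(K)$
need not be symmetric.

\begin{lemma}\label{lem:realize}
Let $\gamma\in\Ker\phi=\pi_1(\widetilde\Sigma)$, and let
$\kappa\in H_1(\widetilde\Sigma)$ be its homology class. If $\ell\in\Z[N]$
satisfies $\ell-\overline\ell=\langle\kappa,\kappa\rangle$, then
$\ell=\ell(K)$ for a framed knot $K$ representing $\gamma$.
\end{lemma}
\begin{proof}
Start with any framed knot $K$ representing $\gamma$, with the lift
$\widetilde K$ representing $\kappa$. For $x\ne1$, the coefficients of $x$ in
$\ell(K)$ and in $\overline{\ell(K)}$ are $\lk(\widetilde K,x\widetilde K)$
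and $\lk(\widetilde K,x^{-1}\widetilde K)=\lk(x\widetilde K,\widetilde K)$.
By \eqref{eq:lk} and $\kappa\cdot\kappa=0$, we get
$\ell(K)-\overline{\ell(K)}=\langle\kappa,\kappa\rangle$. Thus $\ell-\ell(K)$
is fixed by the involution. Since $N$ is torsion-free, it is the sum of an
integer and finitely many terms $\pm(x+x^{-1})$ with $x\ne1$.

Given $x\ne1$, take an arc from $K$ to itself which lifts to an arc from
$\widetilde K$ to $x\widetilde K$. Push a finger of $K$ along the arc and
through $K$ at its end, so as to form a clasp. A half twist of the finger
reverses the sign of the clasp. In the covering, $\widetilde K$ passes once
through $x\widetilde K$, once through $x^{-1}\widetilde K$, and through no
other translate. So $\ell(K)$ changes by $\pm(x+x^{-1})$, with the sign of
our choice, up to an integer. Finally, a change of framing adds an arbitrary
integer to $\ell(K)$. None of these moves changes the homotopy class of $K$.
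\end{proof}

From now on in this section, $\phi$ is of type (B) or (C). We put
$a=\phi(a_1)$ and $b=\phi(b_1)$, so that $t=[a,b]$. The class in the
following lemma is a figure eight curve, familiar from the Burau
representation.

\begin{lemma}\label{lem:eight}
There is a class $\kappa\in H_1(\widetilde\Sigma)$ such that
\[\langle\kappa,\kappa\rangle=\lambda_{-1}a^{-1}+\lambda_0+\lambda_1a,\]
where $\lambda_i\in\Z[t^{\pm1}]$ and $\lambda_1=\pm t^j(1-t)$ for some $j$.
\end{lemma}
\begin{proof}
Let $S\subset\Sigma$ be the one-holed torus carrying $a_1$ and $b_1$. Let
$\widetilde S\subset\widetilde\Sigma$ be the component of its preimage
through the base point; its stabilizer is $\langle a,b\rangle\subset N$. The
quotient $P=\widetilde S/\langle t\rangle$ is the universal abelian covering
of $S$. We identify $P$ with the plane minus very small disks centered at the
points of $\Z^2$, where $a$ and $b$ act as the translations by $(1,0)$ and
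$(0,1)$. As $t$ is central, the covering $\widetilde S\to P$ has the same
monodromy, $t$ or $t^{-1}$, counterclockwise around every hole.

Let $C\subset P$ be the closed polygon with successive vertices
\[(-\tfrac14,0),\ (\tfrac14,-\tfrac14),\ (\tfrac34,\tfrac14),\
(\tfrac54,0),\ (\tfrac34,-\tfrac14),\ (\tfrac14,\tfrac14).\]
Its winding number is $1$ about $(0,0)$, $-1$ about $(1,0)$, and $0$ about
the other holes. Hence it lifts to a loop $\widetilde C$ in $\widetilde S$.
Let $\kappa$ be the class of $\widetilde C$. The only translates of $C$ which
meet $C$ are $a^{-1}C$, $C$ and $aC$. Therefore
$\langle\kappa,\kappa\rangle$ has the stated form.

The curves $C$ and $aC$ meet exactly at the two points $(1,\pm\frac18)$. They
do so transversely, and the signs are opposite because the curves are closed
curves in the plane. Each point contributes a signed power of $t$ to
$\lambda_1$. An arc of $C$ and an arc of $aC$ between the two points bound a
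rhombus containing just the hole at $(1,0)$. So the two exponents differ by
one.
\end{proof}

\begin{theorem}\label{thm:realization}
In types $\mathrm{(B)}$ and $\mathrm{(C)}$, for every $m\ge2$ we have
\[d(\HH(\Sigma))=d(\HH(\Sigma)[m])=
\{q/\overline q\mid q\in\Z[Z],\ \eps(q)=\pm1\}.\]
\end{theorem}
\begin{proof}
By Proposition \ref{prop:duality}, all values of $d$ lie in the set on the
right. On $\HH(\Sigma)[m]$ the map $d$ is a homomorphism. So it suffices to
realize $f/\overline f$ in this subgroup, where $f\in\Z[Z]$ is an irreducible
element with $\eps(f)=\pm1$ which is not a unit multiple of $\overline f$.

Take $\kappa$ from Lemma \ref{lem:eight}, and put
\[\lambda=\langle\kappa,\kappa\rangle,\qquad s=f+\overline f,\qquad
u=(t-1)^m.\]
If $\gamma\in\Ker\phi$ represents a class $\kappa'$, then
$[[a_1,b_1],\gamma]$ represents $(t-1)\kappa'$. Starting with a
representative of $s\kappa$ and iterating, we represent $us\kappa$ by an
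element of $\Ker\phi\cap\Gamma^m\pi$. Now consider
\[\ell=f\cdot\ell_0,\qquad
\ell_0=su\overline u\,\lambda+\overline f\,(b+b^{-1}-1).\]
The elements $f$, $s$, $u$ are central, and we have $\overline s=s$ and
$\overline\lambda=-\lambda$. Hence
\[\ell-\overline\ell=(f+\overline f)\,su\overline u\,\lambda
=\langle us\kappa,us\kappa\rangle,\qquad \eps(\ell)=\eps(f)^2=1.\]
Lemmas \ref{lem:realize} and \ref{lem:surgery} give
$M_K\in\HH(\Sigma)[m]$ with $\Delta(M_K)=f\cdot c(\ell_0)$.

The coefficient of $b$ in $\ell_0$ is $\overline f$, and that of $a$ is
$su\overline u\lambda_1$, which is a unit multiple of $s(1-t)^{2m+1}$. The
prime $\overline f$ does not divide $s$, since it does not divide $f$. It
does not divide $1-t$ either, since $1-t$ is a prime with augmentation $0$.
Therefore $c(\ell_0)=1$, and $d(M_K)=f/\overline f$ by Proposition
\ref{prop:duality}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:image}$]
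By Theorem \ref{thm:realization}, it only remains to show that the two
images, which are countable free abelian groups, have infinite rank.

In type (B), the polynomials $nt-(n-1)$ with $n\ge2$ have augmentation $1$.
They and their conjugates are pairwise distinct primes. Hence $\mathcal Q$
has infinite rank.

In type (C), take a basis $z_1,\ldots,z_r$ of $Z$, where
$r=g(2g-1)-1\ge5$, and put
\[f_n=1+\sum_{i=1}^r(n+i)(z_i-1)\qquad(n\ge1).\]
This polynomial has degree one and augmentation $1$, so it is a prime. The
absolute values of its $r+1$ coefficients are distinct. The set of these
absolute values is unchanged by automorphisms of $Z$ and by multiplication by
units, and it determines $n$. So it is enough to show that $f_n$ and
$\overline{f_n}$ lie in different orbits; then the elements
$f_n/\overline{f_n}$ are linearly independent in $\widetilde\D$.

Suppose that $\psi\in\mathrm{Sp}(2g,\Z)$ satisfies
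$\psi(f_n)=\pm z\overline{f_n}$ with $z\in Z$. Comparing terms whose
coefficients have the same absolute value, we get $z=1$ and
$\psi(z_i)=z_i^{-1}$ for all $i$. Thus $\psi$ acts on $Z\otimes\mathbb C$ as
$-1$. On the other hand, the eigenvalues of $\psi$ on $H\otimes\mathbb C$
form $g$ pairs $\mu_i,\mu_i^{-1}$. So the eigenvalue $1$ has algebraic
multiplicity at least $g$ on $\wedge^2H\otimes\mathbb C$, and at least
$g-1\ge1$ on $Z\otimes\mathbb C$. This is a contradiction.
\end{proof}

\section{Homology cylinders over the torus}\label{sec:torus}

The torus $T=\Sigma_{1,0}$ has abelian fundamental group, so the preceding
method is not available. We use signature defects instead. Invariants of this
kind were applied to subgroups of $\HH_{g,1}$ by Cochran-Harvey-Horn
\cite{chh} and Song \cite{song}. For the torus they give homomorphisms on the
whole group, because $H_*(T;\mathbb C_\chi)=0$ for every non-trivial
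character $\chi$.

Let $p$ be a prime number. In this section, a {\it character} of a space is a
homomorphism from its first homology to the group of complex $p$-th roots of
unity. To a closed oriented $3$-manifold $Q$ with a character $\chi$,
Atiyah-Patodi-Singer \cite{aps} and Casson-Gordon \cite{cg} associate a
number $\rho(Q,\chi)$. It is additive under disjoint union, changes sign with
the orientation, and satisfies
\begin{equation}\label{eq:rho}
\rho(\partial W,\chi)=\sign_\chi(W)-\sign(W)
\end{equation}
for every compact oriented $4$-manifold $W$ with a character $\chi$. Here
$\sign_\chi(W)$ is the signature of the intersection form on
$H_2(W;\mathbb C_\chi)$. Since the bordism group $\Omega_3(B(\Z/p\Z))$ has
order $p$, we have $p\,\rho(Q,\chi)\in\Z$.

Let $M$ be a homology cylinder over $T$ with $\sigma(M)=1$. Identifying
$i_+(x)$ with $i_-(x)$, we get a closed manifold $\widehat M\supset T$ with
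$H_1(\widehat M)\cong H\oplus\Z$, where $H=H_1(T)$. Call a character
{\it admissible} if it is non-trivial on $T$, and put
\[\rho_p(M)=\sum_{\chi\ \mathrm{admissible}}p\,\rho(\widehat M,\chi)\in\Z.\]

\begin{lemma}\label{lem:rho}
The map $\rho_p$ induces a homomorphism $\HH_{1,0}[2]\to\Z$. It extends to a
homomorphism $\HH_{1,0}\to\Z$ which is trivial on mapping cylinders.
\end{lemma}
\begin{proof}
Let $W$ be a homology cobordism between $M$ and $M'$. Identifying product
neighborhoods of $T_+$ and $T_-$ in $\partial W$, we get a homology cobordism
$\widehat W$ between $\widehat M$ and $\widehat{M'}$. The admissible
characters of these three manifolds correspond. We have
$H_*(\widehat W,\widehat M;\mathbb C_\chi)=0$ by the argument of Lemma
\ref{lem:acyclic}: for $\xi=e^{2\pi\sqrt{-1}/p}$, a matrix over $\Z[\xi]$
congruent to the identity modulo the proper ideal $(1-\xi)$ has non-zero
determinant. So both signatures of $\widehat W$ vanish, and
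$\rho_p(M)=\rho_p(M')$.

For additivity, take $\widehat{M_1}\times[0,1]$ and
$\widehat{M_2}\times[0,1]$, and glue the neighborhoods $T\times[-1,1]$ of the
tori at level $1$ by $(x,s)\mapsto(x,-s)$. We obtain a cobordism
$W\simeq\widehat{M_1}\cup_T\widehat{M_2}$ from
$\widehat{M_1}\sqcup\widehat{M_2}$ to $\widehat{M_1\cdot M_2}$. The map
$H_1(T)\to H_1(\widehat{M_1})$ is injective, and $H_1(T;\mathbb C_\chi)=0$
for admissible $\chi$. By the Mayer-Vietoris sequence, both $H_2(W)$ and
$H_2(W;\mathbb C_\chi)$ come from $\partial W$, so both signatures vanish. We
have $H_1(W)\cong H\oplus\Z^2$. The first homology groups of the three
boundary components map isomorphically onto the preimages of the subgroups of
$H_1(W)/H=\Z^2$ generated by $(1,0)$, $(0,1)$ and $(1,1)$. Hence each
admissible character of a boundary component has exactly $p$ extensions to
$W$. Summing \eqref{eq:rho} over the admissible characters of $W$ gives
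$\rho_p(M_1\cdot M_2)=\rho_p(M_1)+\rho_p(M_2)$.

The map $\sigma$ sends the mapping class group of $T$ isomorphically onto
$\mathrm{SL}(2,\Z)$, so that
$\HH_{1,0}=\HH_{1,0}[2]\rtimes\mathrm{SL}(2,\Z)$. Conjugation by a mapping
cylinder does not change the oriented diffeomorphism type of the pair
$(\widehat M,T)$, and hence it preserves $\rho_p$. Thus we may extend
$\rho_p$ by zero on $\mathrm{SL}(2,\Z)$.
\end{proof}

\begin{theorem}\label{thm:torus}
The image of $(\rho_p)_p:\HH_{1,0}\to\prod_p\Z$ is isomorphic to $\Z^\infty$.
\end{theorem}
\begin{proof}
Use type (A), and let $a$ be a member of a basis of $N=H$. For $n\ge1$, Lemma
\ref{lem:realize} with $\gamma=1$ gives a null-homotopic framed knot $K_n$
with $\ell(K_n)=a^n+a^{-n}-1$. By Lemma \ref{lem:surgery}, $M_n=M_{K_n}$ lies
in $\HH_{1,0}[2]$.

Let $W\simeq T^3\vee S^2$ be the trace of the surgery from the $3$-torus
$T^3$ to $\widehat{M_n}$. Both boundary inclusions induce isomorphisms on
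$H_1$. Modulo the image of the homology of $T^3$, the space
$H_2(W;\mathbb C_\chi)$ is one-dimensional. A generator is the union of the
core of the $2$-handle and a surface bounded by $\widetilde{K_n}$ in
$\mathbb R^2\times[0,1]$. By the definition of $\ell$, its self-intersection
is $\chi(\ell(K_n))$. In the untwisted case it is $1$. Since $\rho_p$
vanishes on the trivial cylinder, \eqref{eq:rho} gives
\[\rho_p(M_n)=p\sum_{\chi\ \mathrm{admissible}}
\left(\operatorname{sgn}\big(\chi(a)^n+\chi(a)^{-n}-1\big)-1\right).\]
No summand is positive. If $p$ divides $n$, they all vanish. Otherwise
$\chi(a)^n$ has negative real part for some admissible $\chi$, and
$\rho_p(M_n)\ne0$.

Let $p_1<p_2<\cdots$ be the prime numbers and put $n_j=p_1\cdots p_{j-1}$.
The matrix $(\rho_{p_i}(M_{n_j}))_{i,j}$ is triangular with non-zero
diagonal, so the image has infinite rank. It is countable, because there are
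only countably many compact $3$-manifolds and isotopy classes of markings. By
Specker's theorem \cite{specker}, every countable subgroup of a countable
product of copies of $\Z$ is free.
\end{proof}

\section{Higher-dimensional cases}\label{sec:higher}

For $k\ge3$, coefficients of type (A) suffice. The invariant $\widetilde d$
is then an extension to arbitrary manifolds of the determinant used in
\cite{sakasai11}. There, examples are obtained by realizing all automorphisms
of the acyclic closure of a free group. We instead re-embed a single
$1$-handle, which does not require the fundamental group to be free.

\begin{theorem}\label{thm:higher}
Let $X=Y\#(S^1\times S^{k-1})$ with $k\ge3$ and $b_1(Y)>0$. Then the image of
the homomorphism $\widetilde d:\HH(X)\to\widetilde\D$ of type $\mathrm{(A)}$
is isomorphic to $\Z^\infty$.
\end{theorem}
\begin{proof}
Let $U$ be the oriented manifold obtained from $Y\times[0,1]$ by attaching a
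$1$-handle to the interior of $Y\times1$. Its upper boundary is $X$, and
$U\simeq Y\vee S^1$. Since $k\ge3$, we have
$\pi_1(X)\cong\pi_1(U)=\pi_1(Y)*\langle z\rangle$. Choose $y\in\pi_1(Y)$
whose image in $N$, also denoted by $y$, belongs to a basis. For $n\ge2$, put
$w=[y,z]^nz$. The image of the Fox derivative $\partial w/\partial z$ in
$\Z[N]$ is
\[q_n=n(y-1)+1.\]

Define an embedding $e:U\to U$ as follows. On $Y\times[0,1]$, put
$e(x,s)=(x,s/2)$. Join the images of the two feet of the handle by an
embedded arc lying above $Y\times\frac12$, and map the handle onto a tubular
neighborhood of the arc. The ends can be matched because $U$ is orientable.
We choose the homotopy class of the arc so that $e(z)=w$.

Up to homotopy, $e$ is the self-map of $Y\vee S^1$ which is the identity on
$Y$ and sends $z$ to $w$. It induces the identity on $H_1(U)$. Moreover, the
chain complex of $(U,e(U))$ over $\Z[N]$ is equivalent to
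$\Z[N]\xrightarrow{q_n}\Z[N]$, placed in degrees $2$ and $1$. Let $M_n$ be
the closure of $U-e(U)$, with $i_+$ the inclusion of $X$ and $i_-=e|_X$.
Since $\eps(q_n)=1$, we have $H_*(M_n,X_-)\cong H_*(U,e(U))=0$. Thus $M_n$ is
a homology cylinder, and $\phi_{M_n}$ is the restriction of $\pi_1(U)\to N$.

The first homology with local coefficients depends only on the fundamental
group. Hence $X_+\subset U$ and $X_-\subset e(U)$ induce isomorphisms on it.
It follows that $H_1(M_n;\K)\cong H_1(U;\K)$, and that $L_f^+$ and $L_f^-$
correspond to the images of $Q=H_1(U;\OO_f)$ and $P=H_1(e(U);\OO_f)$. The
inclusion $e(U)\subset U$ induces an isomorphism on $H_0(\,\cdot\,;\OO_f)$,
so we have an exact sequence
\[0\to P\to Q\to\OO_f/q_n\OO_f\to0.\]
The diffeomorphism $e:U\to e(U)$ respects the coefficient systems. So
$P\cong Q$ as modules, and the torsion terms in \eqref{eq:index} cancel.
Therefore $d(M_n)=q_n$.

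The $q_n$ are primes. They lie in distinct orbits, because the absolute
values of their coefficients are $n$ and $n-1$. Hence the image of
$\widetilde d$ has infinite rank.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
For $k\ge3$, use Theorem \ref{thm:higher}. For $k=2$, the manifold is
$\Sigma_{g,n}$ with $g\ge1$, and Lemma \ref{lem:cap} reduces the claim to
$n=0$. Then we apply Theorem \ref{thm:torus} if $g=1$, and Theorem
\ref{thm:image}~(2) if $g\ge2$. Capping preserves mapping cylinders, and the
homomorphisms used are trivial on them by Theorem \ref{thm:properties} and
Lemma \ref{lem:rho}.
\end{proof}

\section{Stabilization and the acyclic closure}\label{sec:acy}

We return to the homomorphism $d:\HH_{g,1}\to\mathcal Q$ of type (B). An
orientation-preserving embedding $\Sigma_{h,1}\subset\Sigma_{g,1}$ with
$h\ge1$ induces a homomorphism $\HH_{h,1}\to\HH_{g,1}$, by adding the trivial
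cylinder over the complement.

\begin{theorem}\label{thm:stable}
$(1)$ These homomorphisms commute with $d$. In particular, the stable group
$\varinjlim_g\HH_{g,1}$ maps onto $\Z^\infty$.

\noindent
$(2)$ For $1\le j\le g$, the map
$H_j(\HH_{g,1})\to H_j(\mathcal Q)=\wedge^j\mathcal Q$ is surjective. In
particular, $H_j(\HH_{g,1})$ has infinite rank.
\end{theorem}
\begin{proof}
$(1)$ The embedding preserves the intersection pairing. So it induces an
injection of Heisenberg groups sending $t$ to $t$, which preserves contents.
A handle decomposition of $M$ gives one of its extension, with the same
boundary matrix. Hence $\Delta$ and $d$ are unchanged.

$(2)$ Take $j$ disjoint one-holed tori in $\Sigma_{g,1}$. Given
$x_1,\ldots,x_j\in\mathcal Q$, use (1) and Theorem \ref{thm:image} to realize
$x_i$ by a homology cylinder supported over the $i$-th torus. These elements
commute, so they define a homomorphism $\Z^j\to\HH_{g,1}$. The fundamental
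class of $\Z^j$ is mapped to $x_1\wedge\cdots\wedge x_j$.
\end{proof}

Finally we give the counterpart, for surfaces, of Sakasai's theorem
\cite[Section 8]{sakasai11} that $H_1(\Aut(F_n^{\mathrm{acy}}))$ has infinite
rank for a free group $F_n$ of rank $n\ge2$. We need the following facts from
Levine \cite{le1,le2}; see also \cite[Section 7]{sakasai11}.

A system of equations $x_i=w_i(x_1,\ldots,x_m)$, $1\le i\le m$, with
coefficients in a group $G$ is {\it acyclic} if every $x_j$ has exponent sum
zero in every $w_i$. The group is {\it acyclically closed} if each acyclic
system has a unique solution in it. Nilpotent groups are acyclically closed.
The {\it acyclic closure} $\iota:G\to G^{\mathrm{acy}}$ is the universal
homomorphism to an acyclically closed group. For a homology cylinder $M$ over
$\Sigma_{g,1}$, the markings induce isomorphisms
$i_\pm^{\mathrm{acy}}:F_{2g}^{\mathrm{acy}}\to\pi_1(M)^{\mathrm{acy}}$.
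Sakasai \cite[Theorem 6.1]{sakasai06} proved that
$\mathrm{Acy}(M)=(i_+^{\mathrm{acy}})^{-1}\circ i_-^{\mathrm{acy}}$ defines
an epimorphism from $\HH_{g,1}$ onto
\[\Aut_0(F_{2g}^{\mathrm{acy}})=
\{\psi\in\Aut(F_{2g}^{\mathrm{acy}})\mid\psi(\zeta)=\zeta\}.\]

\begin{theorem}\label{thm:acy}
For every $g\ge1$, the homomorphism $d$ factors through $\mathrm{Acy}$. Hence
$\Aut_0(F_{2g}^{\mathrm{acy}})$ maps onto $\Z^\infty$.
\end{theorem}
\begin{proof}
Suppose that $\mathrm{Acy}(M)=\mathrm{id}$, and put $V=H_1(M,*;\K)$. We claim
that the semidirect product $V\rtimes N$ is acyclically closed. Write the
unknowns of an acyclic system as $x_i=(v_i,n_i)$. The $n_i$ exist and are
unique because $N$ is nilpotent. The remaining equations have the form
\[v_i=c_i+\sum_j b_{ij}v_j\qquad(c_i\in V,\ b_{ij}\in\Z[N]),\]
where $\eps(b_{ij})$ is the exponent sum of $x_j$ in $w_i$, namely zero. By
Lemma \ref{lem:invertible}, the matrix $I-(b_{ij})$ is invertible over $\K$.
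This proves the claim.

Sending a loop to the class of its lift, together with its image under
$\phi_M$, defines a homomorphism $\pi_1(M)\to V\rtimes N$. By the claim it
factors through $\iota$. Our assumption says that
$\iota\circ i_+=\iota\circ i_-$. Hence $e_j^+=e_j^-$ for all $j$, that is,
$r(M)=I$. Proposition \ref{prop:magnus} gives $d(M)=1$. The last assertion
follows from Theorem \ref{thm:image}~(1).
\end{proof}

\end{document}
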